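\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\gen}{gen}

\title{A Belyi Theorem and Universality for Dope Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dope matrix of a polynomial at a tuple of distinct points records which derivatives vanish at which points. Bisain classified the dope matrices of generic tuples. We show that dope matrices with three rows detect every algebraic number: for each algebraic $\lambda\neq0,1$, some matrix occurs at $(0,1,\mu)$ exactly when $\mu$ is a Galois conjugate of $\lambda$. This gives the converse of the generic classification for triples, and it determines when two triples have the same dope matrices. We also show that matrices with only two distinct rows encode all point-line configurations. In particular, recognizing the dope matrices of rational polynomials is equivalent to Hilbert's tenth problem over $\QQ$.
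\end{abstract}

\section{Introduction}

Given $P\in\CC[x]$ of degree $n$ and distinct complex numbers $\Lambda=(\lambda_1,\ldots,\lambda_m)$, the \emph{dope matrix} $D_P(\Lambda)$ has rows $1,\ldots,m$ and columns $0,\ldots,n$. Its $(i,j)$ entry is $1$ if $P^{(j)}(\lambda_i)=0$ and $0$ otherwise. We write $\D_n(\Lambda)$ for the set of these matrices as $P$ varies. Nathanson \cite{nathanson} asked which matrices occur and how the answer depends on $\Lambda$. He observed that $\D_n(\Lambda)$ is unchanged when an affine map or an automorphism of $\CC$ is applied to $\Lambda$.

Call a $\{0,1\}$ matrix \emph{safe} if, for every $k$, its last $k+1$ columns contain at most $k$ ones. Alon, Kravitz, and O'Bryant \cite[Theorem 1]{dope} proved that a two-row matrix is dope if and only if it is safe. Bisain \cite[Theorem 1.1]{bisain} proved their conjecture that, for generic $\Lambda$ of any length $m$, the set $\D_n(\Lambda)$ is the set $\D_n^{\gen(m)}$ of safe matrices.

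The first case left open is that of a triple $(0,1,\lambda)$ with $\lambda$ algebraic. Konyagin and Kravitz (see \cite{nathanson}) found a matrix that occurs only for $\lambda=2$. Similarly, $P=x^3-3x$ shows that
\[
\begin{bmatrix}1&0&1&0\\0&1&0&0\\1&0&0&0\end{bmatrix}\in\D_3((0,1,\mu))\iff\mu=\pm\sqrt3 .
\]
Such examples solve overdetermined systems, so one might expect them only for very special numbers. In Section 2, we prove that they exist for all algebraic numbers.

\begin{theorem}\label{thm:main}
Let $\lambda\neq0,1$ be algebraic. There are an integer $n$ and a $3\times(n+1)$ matrix $M$, with more than $n$ ones, such that for all $\mu\in\CC\setminus\{0,1\}$,
\[
M\in\D_n((0,1,\mu))\iff\mu\text{ is a Galois conjugate of }\lambda .
\]
Moreover, $M=D_P((0,1,\lambda))$ for some $P\in\QQ[x]$.
\end{theorem}

Like Belyi's theorem \cite{belyi}, this characterizes algebraicity by combinatorial data at three points. For $\lambda=a/(a+b)$ with $a,b$ positive integers, one can in fact take Belyi's polynomial $x^a(1-x)^b$. His passage to general algebraic numbers uses composition, which does not respect the vanishing of higher derivatives, and our proof takes a different route.

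\begin{corollary}\label{cor:triples}
Let $\lambda,\mu\in\CC\setminus\{0,1\}$.
\begin{enumerate}
\item[(a)] We have $\D_n((0,1,\lambda))=\D_n^{\gen(3)}$ for all $n$ if and only if $\lambda$ is transcendental.
\item[(b)] We have $\D_n((0,1,\lambda))=\D_n((0,1,\mu))$ for all $n$ if and only if an automorphism of $\CC$ sends $\lambda$ to $\mu$.
\item[(c)] For every number field $L$ there is a three-row matrix that can be realized, with coefficients and points in a field $K$ of characteristic zero, if and only if $L$ embeds in $K$.
\end{enumerate}
\end{corollary}

Thus Nathanson's two symmetries account for all coincidences between triples. In the language of Birkhoff interpolation \cite{ljr}, Theorem \ref{thm:main} shows that every triple of distinct algebraic nodes is singular for some interpolation matrix satisfying the P\'olya condition: keep the first two rows of the matrix we construct and a single one from the third.

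In Section 3, we let the number of rows grow. Say that a $\{0,1\}$ matrix $J$ is an \emph{incidence pattern over $K$} if the projective plane over $K$ has points and lines such that point $i$ lies on line $j$ exactly when $J_{ij}=1$. Such patterns encode arbitrary polynomial systems, which is the source of Mn\"ev's universality theorem \cite{mnev}. Although two-row dope matrices have a simple description, repeating one of the two rows brings in all of this complexity.

\begin{theorem}\label{thm:universal}
From any $\{0,1\}$ matrix $J$, one can compute in polynomial time a matrix $M$ whose rows after the first all equal $(1,1,0,\ldots,0)$ and which has the following property. For every subfield $K\subset\CC$, we have $M=D_P(\Lambda)$ for some $P\in K[x]$ and some complex tuple $\Lambda$ if and only if $J$ is an incidence pattern over $K$.
\end{theorem}

\begin{corollary}\label{cor:complexity}
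Recognizing the dope matrices of real polynomials at complex tuples is $\exists\RR$-complete. The same problem for rational polynomials is Turing equivalent to Hilbert's tenth problem over $\QQ$.
\end{corollary}

Granting the negative solution of the latter problem in the recent preprint \cite{h10}, no algorithm recognizes the dope matrices of rational polynomials.

\subsection{Preliminaries and Notation}

Intervals of exponents or indices consist of integers. For finite $S\subset\ZZ$, let $\RR^S$ be the space of real Laurent polynomials in $t$ with exponents in $S$. When a Laurent polynomial depends on a large parameter, its exponents stay in a fixed finite set, and limits and $O(\cdot)$ refer to its coefficients. Assertions about such families are made for all sufficiently large values of the parameter.

For $l\geq0$, put $(k)_l=k(k-1)\cdots(k-l+1)$ and $(k)_{-l}=1/((k+1)\cdots(k+l))$. For fixed $l\in\ZZ$ and $k\to\infty$,
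\begin{equation}\label{eq:falling}
(k)_l=k^l-\tfrac12l(l-1)k^{l-1}+O(k^{l-2}).
\end{equation}
For $F=\sum a_lt^l$, real $k\geq0$, and $Y\in\CC^\times$, the \emph{value of $F$ at $k$ on scale $Y$} is
\[
F[k]_Y=\sum_l a_l\,(k)_l\,Y^{-l}.
\]
We will use the following standard facts.
\begin{enumerate}
\item[(F1)] (Descartes.) A real Laurent polynomial with $m\geq1$ terms has at most $m-1$ positive roots, counted with multiplicity.
\item[(F2)] (Hermite interpolation.) Let $I$ be an interval of integers. An element of $\RR^I$ can be given any conjugation-symmetric jets at finitely many nonzero complex points, provided that there are at most $|I|$ conditions in total.
\item[(F3)] Linear maps between fixed finite-dimensional spaces that converge to a surjection eventually have uniformly bounded right inverses.
\item[(F4)] If $F_Y\to F$ as $Y\to+\infty$, then $F_Y[Yt]_Y\to F(t)$ locally uniformly on $t>0$, and likewise for the derivative in $t$. Hence, for each simple root $\rho>0$ of $F$, there are integers $k\sim\rho Y$ with $F_Y[k]_Y=O(1/Y)$.
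\end{enumerate}

\section{Algebraic Triples}

Fix an algebraic number $\lambda\neq0,1$, and let $U$ be the set of conjugates of $1/\lambda$. Fix an integer $\nu>\max_{u\in U}|u|/\min_{u\in U}|u|$, and set
\[
\Omega=U\cup\nu U,\qquad \Omega_+=\Omega\cap\RR_{>0},\qquad s=|\Omega|=2|U|.
\]

\subsection{Reduction to Two Key Lemmas}

Let $\tau>0$ and $|S|>s$. Call a family of linear maps $\M_X\colon\RR^S\to\RR^s$ \emph{$\tau$-admissible} if, as $X\to\infty$, it converges to a map whose kernel consists of the elements vanishing to order at least $s$ at $\tau$. The first key lemma gives approximate solutions of any prescribed polynomial precision.

\begin{lemma}\label{lem:approx}
For every $A>0$ there are a set $S\subset\ZZ_{\geq0}$ with $0\in S$ and $|S|=\sigma+1>s$, constants $\tau>\nu$, $c>0$ and $N\in\ZZ_{\geq0}$, and a polynomial $G^*\in\RR^S$ vanishing to order exactly $s$ at $\tau$, with the following property. For every $\tau$-admissible family $\M_X$, there are $G_X\in\RR^S$, defined for infinitely many positive integers $X$ and tending to $G^*$, such that:
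\begin{enumerate}
\item[(a)] $G_X$ is a real multiple of an integer polynomial with coefficients of size at most $X^c$;
\item[(b)] $\M_XG_X=O(X^{-A})$;
\item[(c)] $G_X(0)\neq0$, and $G_X[k]_X=0$ for $\sigma-s$ distinct integers $k\in[1,\tau X]$;
\item[(d)] $G_X[X+N]_{X\mu}=G_X[\nu X+N]_{X\mu}=0$ if and only if $\mu\in\CC^\times$ is a conjugate of $\lambda$.
\end{enumerate}
\end{lemma}

The second turns a good enough approximate solution into an exact one. Here $\Delta$ is the forward difference operator.

\begin{lemma}\label{lem:exact}
Fix $S\subset\ZZ_{\geq0}$ with $0\in S$ and $|S|=\sigma+1>s$, and fix $\tau,c>0$. There is a $\tau$-admissible family $\M_X$ with the following property. Suppose that $G_X\in\RR^S$ tends to a polynomial vanishing to order exactly $s$ at $\tau$, and satisfies (a) and (b) above with $A=14s+2$. Then for large $X$ there is $f\in\QQ[y]$, of some degree $d$, such that:
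\begin{enumerate}
\item[(i)] $\sum_{0\leq l\leq\tau X}(-1)^lf(l)t^l/l!$ is a nonzero multiple of $G_X(t/X)$;
\item[(ii)] $f$ vanishes at $d-\sigma$ distinct positive integers;
\item[(iii)] $\Delta^kf(0)=0$ for $s$ distinct integers $k$ with $\tau X<k<d$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S,\tau,c,N$ from Lemma \ref{lem:approx} with $A=14s+2$. Then take $\M_X$ from Lemma \ref{lem:exact}, $G_X$ from Lemma \ref{lem:approx}, and finally $f$ for one large $X$. Define
\[
P_k(x)=\sum_{l=0}^k\binom kl(-1)^lf(l)x^{k-l}.
\]
By (c) and (i) we have $f(0)\neq0$, so $\deg P_k=k$. Also,
\[
P_k'=kP_{k-1},\qquad P_k(0)=(-1)^kf(k),\qquad P_k(1)=(-1)^k\Delta^kf(0).
\]
For $k\leq\tau X$, part (i) shows that $P_k(x)$ is a nonzero multiple of $x^kG_X[k]_{Xx}$.

Choose $n$ larger than $d$ and all the integers in (ii). Put $P=P_n$ and $M=D_P((0,1,\lambda))$, so that column $n-k$ of $M$ records the zeros of $P_k$. The first row has $d-\sigma$ ones from (ii). The second has $\sigma-s$ ones from (c), $s$ from (iii), and $n-d$ from the indices $k>d$. This makes $n$ ones, the most that two rows can hold by \cite[Theorem 1]{dope}. The third row has at least two ones by (d).

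Since $P\in\QQ[x]$, we have $M=D_P((0,1,\mu))$ for every conjugate $\mu$ of $\lambda$. Conversely, suppose that $M=D_{\tilde P}((0,1,\mu))$, and scale $\tilde P$ so that $E=\tilde P-P$ has degree less than $n$. If $E\neq0$, pick $j$ with $E^{(j)}(0)\neq0$. Then some $P+aE$ has $n+1$ ones at $(0,1)$, which is impossible. Hence $\tilde P=P$. Now $\mu$ is a common root of $P_{X+N}$ and $P_{\nu X+N}$, so it is a conjugate of $\lambda$ by (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triples}]
If $\lambda$ is transcendental, then an affine image of $(0,1,\lambda)$ is algebraically independent, so \cite[Theorem 1.1]{bisain} applies. The orbits of the automorphism group of $\CC$ are the set of transcendental numbers and the conjugacy classes of algebraic numbers. Parts (a) and (b) therefore follow from Theorem \ref{thm:main}. For (c), write $L=\QQ(\lambda)$ with $\lambda\neq0,1$ and take the corresponding $M$. Any realization over $K$ can be moved to a triple $(0,1,\mu)$ with $\mu\in K$. It is defined over a finitely generated field, which embeds in $\CC$, so $\mu$ is a root of the minimal polynomial of $\lambda$. The converse holds because $P\in\QQ[x]$.
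\end{proof}

\subsection{Demonstration of Proof Technique}

For large $X$ we have $G[Xt]_X\approx G(t)$ and $G[X]_{X\lambda}\approx G(1/\lambda)$. So we first find a polynomial that vanishes on $\Omega$ and has as many positive roots as (F1) allows. Rounding these roots to multiples of $1/X$ causes an error of order $1/X$. We absorb this error with new terms of much lower exponent. They create new, smaller roots, whose rounding does less damage, and we repeat. A comparable approximation through successive scales is used by Kova\v c and Tao \cite{kovactao} for series of unit fractions.

The conditions at $\lambda$ cost us $s$ ones, which Lemma \ref{lem:exact} recovers. The large roots $b$ of $f$ affect (i) only through the products $\prod(1-l/b)$ for $l\in S$. For $k$ near $d$, they affect (iii) only through their first few power sums. These two kinds of data can be varied separately. For example,
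\[
(1-\tfrac13)(1-\tfrac1{10})=(1-\tfrac14)(1-\tfrac15),\qquad\text{while}\qquad 3+10\neq4+5 .
\]
Many exchanges of this kind will let us solve (iii) exactly while preserving (i).

\subsection{The Limiting Polynomial}

Let $\Z$ be the real-linear map that lists $F(\rho)$ for $\rho\in\Omega$ and $F''(\rho)$ for $\rho\in\Omega_+$. A pair of nonreal conjugates contributes a real and an imaginary part, so $\Z$ has $s+|\Omega_+|$ components.

\begin{lemma}\label{lem:limit}
There are a finite set $S_0\subset\ZZ_{\geq0}$ containing $[0,4s+1]$, a number $\tau>\nu$, and $F^*\in\RR^{S_0}$ with $F^*(0)=1$ and $\Z F^*=0$, such that:
\begin{enumerate}
\item[(a)] the positive roots of $F^*$ are $\tau$, with multiplicity $s$, and $|S_0|-1-s$ simple roots in $(0,\tau)$;
\item[(b)] if $\Xi$ is the set of these simple roots outside $\Omega$, then the components of $\Z$ and the evaluations at $\Xi$ are $|S_0|-1$ independent forms on $\RR^{S_0}$;
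\item[(c)] the common roots of $F^*(t)$ and $F^*(\nu t)$ are the elements of $U$, and these are simple roots of $F^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a real polynomial with $m$ terms \emph{$r$-sharp} if it has $m-1$ distinct roots in $(0,r)$. By (F1), these roots are simple and there are no other positive roots. Sharpness therefore survives small changes to the nonzero coefficients.

We impose the conditions $\Z F=0$ one circle $|t|=r$ at a time, in increasing order of $r$. Start with a polynomial of degree $4s+1$ whose roots are distinct, positive, and smaller than every $|\rho|$. Suppose that $F$ is $r$-sharp and meets the conditions at all $\rho$ with $|\rho|<r$. Rescaling, we may assume that $r=1$ and $F(1)>0$. Let $Z$ be the set of $\zeta\in\Omega\setminus\{1\}$ with $|\zeta|=1$. Put $\chi=1$ if $1\in\Omega$ and $\chi=0$ otherwise.

We first arrange that $F(\zeta)=\chi F(1)$ on $Z$. By (F2), this can be done by adding a real polynomial that vanishes at $1$. Write that polynomial as $\sum_{i=1}^m\beta_i(t^{b_i}-t^{a_i})$. Splitting each coefficient into a difference of two large numbers, we may assume that every $\beta_i>F(1)$. By Dirichlet's approximation theorem, we can choose integers $L_1,\ldots,L_{2m}$ with $L_1\to\infty$, $L_{j+1}/L_j\to\infty$, and $\zeta^{L_j}\to1$ on $Z$. Consider
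\[
F+\sum_{i=1}^m\beta_i\left(t^{b_i+L_{2i}}-t^{a_i+L_{2i-1}}\right).
\]
It tends to $F$ locally uniformly in the open unit disc, and to $\chi F(1)$ on $Z$. At the points $\exp(-(L_jL_{j+1})^{-1/2})$ for $1\leq j<2m$, followed by $1$, its values tend to
\[
F(1)-\beta_1,\quad F(1),\quad\ldots,\quad F(1)-\beta_m,\quad F(1).
\]
So the $2m$ new terms create $2m$ new roots in $(0,1)$. By (F2), a correction of degree at most $4s+1$ that tends to zero makes all the required equalities exact. It preserves the sign changes, so the result is $1$-sharp. Call it $F$ again.

If $1\in\Omega$, let $Q(y)=(1-y)(1-y/4)(1-y/7)$, which satisfies $Q''(1)+Q'(1)=0$. Take $L\to\infty$ with $\zeta^L\to1$ on $Z$, and consider
\[
F+F(1)\left(Q(t^L)-1\right)+\eta\,t^L(1-t^L)^2 .
\]
This vanishes at $1$, and so does its second derivative for a suitable $\eta=O(1/L)$. It tends to $F$ in the open unit disc and to $0$ on $Z$. Correct the errors as before, without changing the $2$-jet at $1$. At $t=y^{1/L}$ the result tends to $F(1)Q(y)$, so the three new terms create three new roots tending to $1$. For any fixed $r'>1$ the result is thus $r'$-sharp, and we can pass to the next circle.

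We end with a sharp $F$ satisfying $\Z F=0$. Let $S'$ be its set of exponents. The components of $\Z$ and the evaluations at the positive roots outside $\Omega$ are $|S'|-1+s$ forms. By (F1), their rank on $\RR^{S'}$ is $|S'|-1$. By (F2), we can adjoin $s$ exponents $l_1,\ldots,l_s>\max S'$ so that they become independent. Let $S_0$ be the enlarged set.

For $l\in S'$, a Vandermonde system gives constants $c_{li}$ such that
\[
\mathcal T_\tau t^l=t^l+\sum_ic_{li}\tau^{l-l_i}t^{l_i}
\]
vanishes to order at least $s$ at $\tau$. As $\tau\to\infty$, the linear map $\mathcal T_\tau$ tends to the inclusion of $\RR^{S'}$ in $\RR^{S_0}$. By (F2) and (F3), there are $F_\tau\to F$ in $\RR^{S'}$ with $\Z\mathcal T_\tau F_\tau=0$. For large $\tau$, the polynomial $F^*=\mathcal T_\tau F_\tau$ satisfies (a), by (F1), and (b), by continuity.

Finally, add $(a+bt)\Phi$ to $F^*$, where $a,b$ are small real numbers and
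\[
\Phi=(t-\tau)^s\prod_{\rho\in\Omega}(t-\rho)\prod_{\rho\in\Omega_+}(t-\rho)^2 .
\]
As $\deg\Phi\leq4s$, this preserves everything obtained so far. By the choice of $\nu$ and since $\tau$ is large, $\Phi(t)=\Phi(\nu t)=0$ only for $t\in U$. Suppose that $t\notin U$ and $\nu t$ are both roots of the new polynomial, so that $t\neq0$. If one of them is a root of $\Phi$, then $(a,b)$ lies on one of finitely many lines. Otherwise $(a,b)$ is a fixed rational function of $t$, so it lies on a fixed algebraic curve. A multiple root in $U\setminus\Omega_+$ also confines $(a,b)$ to a line. A generic choice therefore gives (c), and we scale so that $F^*(0)=1$.
\end{proof}

\subsection{Moving Roots to Integers}

In the next lemma, $Y$ runs through any sequence tending to $+\infty$. A family of real Laurent polynomials is an \emph{$\ell$-head} if its exponents are at least $\ell$, its coefficients are bounded, and its coefficient of $t^\ell$ tends to $1$. A Laurent polynomial is \emph{separated} if no two of its roots in $\CC^\times$ have ratio $\nu$. A family $G_Y$ is \emph{separated near zero} if, whenever $\eps_Y\to0^+$ along a subsequence, every nonzero limit of scalar multiples of $G_Y(\eps_Yt)$ is separated.

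\begin{lemma}\label{lem:tail}
Fix $A>0$, an integer $\ell$, and positive integers $q,\Gamma$. There are a finite set $T$ of integers at most $\ell-\Gamma$, an interval $I\subset T$ of size $q$, and elements $Q_Y\in\RR^I$ tending to zero, with the following property. Let $F=\hat F+Q_Y+E$, where $\hat F$ is an $\ell$-head and $E\in\RR^I$ is $O(1/Y)$. Then there is a set $\K$ of $|T|$ positive integers, all $o(Y)$, such that:
\begin{enumerate}
\item[(a)] for every real Laurent polynomial $G$, a unique $\Pi G\in\RR^T$ has the same values as $G$ at $\K$ on scale $Y$, and $\Pi t^l\to0$ for each $l\geq\ell$;
\item[(b)] $\Pi F=O(Y^{-A})$;
\item[(c)] for every $\ell$-head $\hat G$, the family $\hat G-\Pi\hat G$ is separated near zero and has a nonzero coefficient at the exponent $\min T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the lemma with $A+\frac14$ in place of $A$. We do so directly for $A=1$, and for $A=\frac54,\frac32,\ldots$ assuming the lemma for $A$ and all $\ell,q,\Gamma$.

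Choose an integer $g\geq\max(\Gamma+q,2q+2A)$, and let $I=[\ell-g,\ell-g+q-1]$. Choose $Q\in\RR^I$ so that $W=t^\ell+Q$ has $q$ distinct positive roots and is separated. The first condition defines a nonempty open set by (F1) and (F2). The second holds off the zero set of a resultant, which is nonzero at $W=t^\ell-t^{\ell-g}$. By (F1), the positive roots of $W$ are simple and its coefficient $\beta$ of $t^{\ell-g}$ is nonzero. Set
\[
\delta=Y^{-1/(2g)},\qquad Y_1=\delta Y,\qquad Q_Y(t)=\delta^\ell Q(t/\delta),\qquad G^\flat(t)=\delta^{-\ell}G(\delta t).
\]
Then $Q_Y\to0$ and $G^\flat[k]_{Y_1}=\delta^{-\ell}G[k]_Y$ for every $G$. Since $\hat F^\flat\to t^\ell$ and $E^\flat=O(Y^{-1/2})$, we have $F^\flat\to W$. For now, all values are taken on scale $Y_1$.

If $A=1$, use (F4) to choose a set $\K_0$ of $q$ integers, one for each positive root of $W$, at which $F^\flat$ is $O(1/Y_1)$. Put $T_1=\K_1=\varnothing$ and $\Pi_1=0$.

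If $A>1$, apply the inductive hypothesis with $\ell-g$ and $\Gamma_1=\lceil2g(A+1)\rceil$ in place of $\ell$ and $\Gamma$, obtaining $T_1$, $I_1$ and $Q_{1,Y_1}$. Choose $\K_0$ as above, but for $F^\flat+\beta Q_{1,Y_1}$. By (F2) and (F3), some $E_1\in\RR^{I_1}$ of size $O(1/Y_1)$ makes $F_1=F^\flat+\beta Q_{1,Y_1}+E_1$ vanish at $\K_0$. The inductive hypothesis applies to $F_1/\beta$ and gives $\K_1$ and $\Pi_1$, with $\Pi_1F_1=O(Y_1^{-A})$. Note that $F^\flat-\Pi_1F^\flat=F_1-\Pi_1F_1$.

In both cases, $F^\flat-\Pi_1F^\flat$ is $O(Y_1^{-A})$ at $\K_0$. Let $T=I\cup T_1$ and $\K=\K_0\cup\K_1$; both unions are disjoint. The elements of $\RR^T$ that vanish at $\K_1$ have the basis $t^j-\Pi_1t^j$ for $j\in I$. The values of this basis at $\K_0$ tend to an invertible matrix. Hence every $G$ has a unique interpolant at $\K$ in $\RR^T$, namely
\[
\Pi^\flat G=\Pi_1G+\sum_{j\in I}c_j(t^j-\Pi_1t^j),\qquad c_j=O\Big(\max_{k\in\K_0}\big|(G-\Pi_1G)[k]_{Y_1}\big|\Big).
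\]
Thus $\Pi^\flat t^l=O(1)$ for $l\geq\ell$. Also, $\Pi^\flat F^\flat$ tends to zero, and its coefficients on $I$ are $O(Y_1^{-A})$.

We return to scale $Y$ through $(\Pi G)^\flat=\Pi^\flat G^\flat$. The coefficient of $t^j$ in $\Pi t^l$ is $O(\delta^{l-j})$, which proves (a). The coefficients of $\Pi F$ are $O(\delta^{g-q}Y_1^{-A})$ on $I$ and $O(\delta^{\Gamma_1})$ on $T_1$. Both bounds are $O(Y^{-A-1/4})$, which proves (b).

For (c), let $G=\hat G-\Pi\hat G$. We have $(\hat F-\Pi\hat F)^\flat=(F-\Pi F)^\flat\to W$ and $\hat G^\flat-\hat F^\flat\to0$, so $G^\flat\to W$. If $A=1$, it follows that $G^\flat$ has nonzero lowest coefficient and is separated near zero, since the relevant limits are monomials. If $A>1$, the same conclusions follow from the inductive hypothesis, because $G^\flat/\beta$ vanishes at $\K_1$ and is an $(\ell-g)$-head plus an element of $\RR^{T_1}$.

Now let $\eps\to0^+$, and pass to a subsequence on which $\eps/\delta$ has a limit in $[0,\infty]$. The limit $0$ is covered by the preceding paragraph. For a finite positive limit, $\delta^{-\ell}G(\eps t)$ tends to a dilate of $W$. For the limit $\infty$, we have $\eps^{-\ell}G(\eps t)\to t^\ell$. So $G$ is separated near zero.
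\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
By Dirichlet's theorem, we may let $X\to\infty$ through integers for which there are integers $k_\rho=\rho X+o(1)$ for all $\rho\in\Omega_+$. Write each $\rho\in\Omega$ as $\kappa u$ with $\kappa\in\{1,\nu\}$ and $u\in U$, and put $\mathcal L_\rho F=F[\kappa X]_{X/u}$. For fixed $F$, we have $\mathcal L_\rho F\to F(\rho)$. For $\rho\in\Omega_+$, formula \eqref{eq:falling} and $u\neq1$ give
\[
F[k_\rho]_X\to F(\rho),\qquad \frac{2X}{(1-u)\rho}\big(\mathcal L_\rho F-F[k_\rho]_X\big)\to F''(\rho).
\]
Hence there are linear maps $\Z_X\to\Z$ such that $\Z_XF=0$ if and only if all the $\mathcal L_\rho F$ and all the $F[k_\rho]_X$ vanish.

Take $S_0,\tau,F^*$ from Lemma \ref{lem:limit}. Take $T,I,Q_X$ from Lemma \ref{lem:tail} with $\ell=0$, $\Gamma=1$ and $q=|S_0|+4s$. Set $N=-\min T$, $S=(S_0\cup T)+N$ and $G^*=t^NF^*$. Since
\[
(t^NG)[k+N]_Y=(k+N)_N\,Y^{-N}G[k]_Y,
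\]
we may work in $\RR^{S_0\cup T}$ and multiply by $t^N$ at the end. We transfer $\M_X$ to this space. Its limit is an invertible linear function of the $(s-1)$-jet at $\tau$.

By (F2) and (F3), there are $\hat F\to F^*$ in $\RR^{S_0}$ such that $\Z_X$ and $\M_X$ annihilate $\hat F+Q_X$. By (F4), there is a set $\K_0$ containing one integer $k\sim\xi X$ for each $\xi\in\Xi$, with $(\hat F+Q_X)[k]_X=O(1/X)$. By (F2) and (F3) again, there is $E\in\RR^I$ of size $O(1/X)$ such that $F=\hat F+Q_X+E$ is still annihilated by $\Z_X$ and $\M_X$, and vanishes at $\K_0$. Let $\K$ and $\Pi$ be as in Lemma \ref{lem:tail}, so that
\[
\hat F-\Pi\hat F=F-\Pi F=F+O(X^{-A}).
\]

Consider the map that sends $\hat G\in\RR^{S_0}$ to $\Z_X(\hat G-\Pi\hat G)$ together with the values of $\hat G-\Pi\hat G$ at $\K_0$. By Lemma \ref{lem:limit}(b), it tends to a surjection onto $\RR^{|S_0|-1}$. Its kernel is therefore a line, and contains some $\hat G=\hat F+O(X^{-A})$. Put $G=\hat G-\Pi\hat G$ and $G_X=t^NG$. Then $G=F+O(X^{-A})$, which gives (b) and $G_X\to G^*$.

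The polynomial $G$ vanishes at $\K$, at $\K_0$ and at the $k_\rho$. These are $|T|+|S_0|-1-s=\sigma-s$ distinct positive integers, and their ratios to $X$ have limits less than $\tau$. Together with Lemma \ref{lem:tail}(c), this proves (c).

These vanishing conditions and the equations $\mathcal L_\rho G=0$ determine $G$ up to scaling. The latter equations are equivalent to rational ones, obtained by expanding them in a fixed basis of $\QQ(\lambda)$. After clearing denominators, all coefficients are integers of size $X^{O(1)}$, with an exponent depending only on $S_0$ and $T$. Cramer's rule gives (a), with $c$ independent of $\M_X$.

For (d), regard $G[X]_{X/u}$ and $G[\nu X]_{X/u}$ as Laurent polynomials in $u$. Both vanish on $U$. Their coefficients are those of $G(u)$ and $G(\nu u)$, each multiplied by $1+o(1)$. Suppose that they have a common nonzero root $u_X\notin U$ for infinitely many $X$. The top coefficient of $G$ has a nonzero limit, so $u_X$ is bounded, and we may assume that it converges.

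If the limit is nonzero, then by Lemma \ref{lem:limit}(c) it lies in $U$ and is a simple root of $F^*$. The first polynomial then has two distinct roots approaching this simple root, contradicting Hurwitz's theorem. If the limit is zero, scale $G(|u_X|t)$ so that its largest coefficient has absolute value $1$. A subsequence has a nonzero limit that vanishes at $\zeta$ and $\nu\zeta$ for some $|\zeta|=1$. This contradicts Lemma \ref{lem:tail}(c).
\end{proof}

\subsection{Exchanging Roots}

We turn to Lemma \ref{lem:exact}, with $S$ and $\tau$ fixed as in its statement. For a finite set $B$ of positive integers, write
\[
\gamma_B(l)=\prod_{b\in B}(1-l/b),\qquad \Psi_B(w)=\prod_{b\in B}(1-bw).
\]
The next lemma prescribes power sums, as in the Hilbert--Kamke problem \cite{kamke}, while holding several products fixed. Its additive part uses Prouhet's parity construction \cite{prouhet}.

\begin{lemma}\label{lem:switch}
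There is $c_1=c_1(S)$ with the following property. For every $R\geq1$ there are a positive integer $C$ and, for all large $X$, a set of integers $B$ such that:
\begin{enumerate}
\item[(a)] $B\subset[2\tau X,O(X)]$ and $|B|=\Theta(X/\log X)$;
\item[(b)] $C$ divides $|B|$, and $\Psi_B\equiv\Psi_{[1,|B|]}\pmod{C,\,w^{R+1}}$;
\item[(c)] for $l\in S$, the numerator and denominator of $\gamma_B(l)$ are at most $X^{c_1}$;
\item[(d)] for all $v_1,\ldots,v_R\in C\ZZ$ with $|v_j|\leq X^{j-1}$, some set of integers $B'\subset[2\tau X,\infty)$ satisfies $|B'|=|B|$, $\gamma_{B'}=\gamma_B$ on $S$, and
\[
\Psi_{B'}\equiv(1+v_1w+\cdots+v_Rw^R)\Psi_B\pmod{w^{R+1}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=2^{|S|}$, and let the weights $a_l$ for $l\in S$ be $m!,\,2\,m!,\ldots,2^{|S|-1}m!$ in some order. For $\omega\subset S$, put $d_\omega=1+\sum_{l\in\omega}a_l$. These are the numbers $1+j\,m!$ for $0\leq j<m$, so they are pairwise coprime. Let $D$ be their product. By the Chinese remainder theorem, there is an integer $x_0$ such that all the linear polynomials
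\[
b_\omega(y)=\frac{x_0+Dy+\sum_{l\in\omega}la_l}{d_\omega}
\]
have integer coefficients. For $k\in S$, the quantity
\[
d_\omega(b_\omega(y)-k)=x_0+Dy-k+\sum_{l\in\omega}a_l(l-k)
\]
does not depend on whether $k\in\omega$. So its products over the subsets of even size and of odd size agree. Dividing by the case $k=0$, we get, for large $y$,
\begin{equation}\label{eq:cube}
\prod_{|\omega|\text{ even}}\Big(1-\frac{k}{b_\omega(y)}\Big)=\prod_{|\omega|\text{ odd}}\Big(1-\frac{k}{b_\omega(y)}\Big)\qquad(k\in S).
\end{equation}

Let $\mathcal Y$ be the set of integers in $[3\tau X,3\tau X+X/\log X]$. The slopes $D/d_\omega$ are distinct, so the sets $b_\omega(\mathcal Y)$ lie at distance $\Theta(X)$ from one another. For each odd $\omega$, take a shortest interval that contains $b_\omega(\mathcal Y)$ and has size divisible by $C$, a constant specified below. Let $B_0$ be the union of these intervals. To \emph{exchange at $y$} is to remove the $b_\omega(y)$ with $|\omega|$ odd and insert those with $|\omega|$ even. For $\mathcal A\subset\mathcal Y$, let $B(\mathcal A)$ be obtained from $B_0$ by exchanging at every $y\in\mathcal A$.

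All these sets have the same size and satisfy (a). By \eqref{eq:cube}, they have the same $\gamma$ on $S$. They also satisfy (c), because $B_0$ consists of $m/2$ intervals and $\gamma_{[a,a']}(l)=(a-1)_l/(a')_l$.

An exchange at $y$ increases the $j$th power sum by $\pi_j(y)=\sum_\omega(-1)^{|\omega|}b_\omega(y)^j$. This is an integer polynomial of degree $j$, with leading coefficient
\[
\kappa_j=D^j\sum_\omega\frac{(-1)^{|\omega|}}{d_\omega^{\,j}}=\frac{D^j}{(j-1)!}\int_0^\infty x^{j-1}e^{-x}\prod_{l\in S}(1-e^{-a_lx})\,dx>0 .
\]
Set $C_{R+1}=1$, $C_j=j!\,\kappa_j2^{\binom j2}C_{j+1}^{\,j}$, and $C=C_1$.

For each $j\in[1,R]$ and each integer $e\geq0$ with $2^e\leq X^{j-1/2}$, write $e=e_1+\cdots+e_j$ with $0\leq e_1\leq\cdots\leq e_j\leq e_1+1$. Put $\eta_i=2^{e_i+i-1}C_{j+1}$. The subset sums of $\eta_1,\ldots,\eta_j$ are distinct and $O(X^{1-1/(2R)})$. They form a cube, which splits into an even half and an odd half. There are $O(\log X)$ cubes, so we can place two translates of each in $\mathcal Y$, all disjoint. Let $\mathcal A$ contain the even half of the first translate and the odd half of the second.

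Replacing one chosen half by the opposite half changes the $i$th power sum of $B(\mathcal A)$ by plus or minus an iterated difference of $\pi_i$ with steps $\eta_1,\ldots,\eta_j$. This change is zero for $i<j$. For $i=j$ it is $\pm2^eC_j$, and the two translates give opposite signs. For $i>j$ it is a multiple of $C_{j+1}$ of size $O(2^eX^{i-j})$.

It follows that we can change the first $R$ power sums by any $\delta_j\in C\ZZ$ with $\delta_j=O(X^{j-1})$. Indeed, treat $j=1,\ldots,R$ in order. At stage $j$, the change still needed in the $i$th power sum, for each $i\geq j$, is a multiple of $C_j$ of size $O(X^{i-1})$. We make the change for $i=j$ using the binary expansion of its quotient by $C_j$, and this preserves the assertion for the next stage.

An exchange at $y$ multiplies $\Psi$ by a unit of the finite ring $\ZZ[w]/(C,w^{R+1})$ that depends only on $y$ modulo $C$. Add to $\mathcal A$ a bounded number of elements outside the cubes, so that the number of its elements in each residue class is divisible by the order of the unit group. Then $B=B(\mathcal A)$ satisfies (b), because $B_0$ does.

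Finally, by Newton's identities, (d) asks for changes $\delta_j$ that are integer polynomials in the $v_i$, homogeneous of weight $j$ when $v_i$ has weight $i$. These are multiples of $C$ of size $O(X^{j-1})$, so they can be made.
\end{proof}

\subsection{Solving the Last Equations Exactly}

We need one observation about the exponential series:
\begin{equation}\label{eq:exp}
\text{if $a(z)\neq0$ has degree $k$, then $a(z)e^{-z}$ has at most $k$ zero Taylor coefficients.}
\end{equation}
Indeed, its coefficient of $z^r$ is $(-1)^r/r!$ times a polynomial in $r$ of degree $k$.

\begin{proof}[Proof of Lemma \ref{lem:exact}]
We use Lemma \ref{lem:switch} with a constant $R$ chosen in a moment. Let $L$ be the least integer with $L\geq\tau X$ and $L\equiv R-s\pmod C$. Put $B_1=[0,L]\setminus S$ and $d=L+|B|$. To $G=\sum g_lt^l\in\RR^S$ we associate
\[
h(y)=\sum_{l\in S}g_l\frac{(L)_l}{X^l\gamma_B(l)}\prod_{l'\in S\setminus\{l\}}(y-l')=\sum_{i=0}^\sigma h_iy^{\sigma-i},\qquad \tilde h(w)=\sum_{i=0}^\sigma h_iw^i .
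\]
When $G$ satisfies Lemma \ref{lem:approx}(a), $h$ is proportional to an integer polynomial with coefficients of size at most $X^{c_2}$. Here $c_2$ depends only on $S$ and $c$, and not on $R$. We now fix
\[
J=\lceil sc_2\rceil+4s+2,\qquad R=J+s+\sigma+\max S,\qquad \mathcal R=[R-s+1,R].
\]

\emph{Step 1: the equations.} For $B'$ as in Lemma \ref{lem:switch}(d), let
\[
f(y)=h(y)\prod_{b\in B_1\cup B'}(b-y).
\]
It vanishes at $d-\sigma$ positive integers, and it has degree $d$ if $h_0\neq0$. For $l\in S$, the identity $\prod_{b\in[0,L]\setminus\{l\}}(b-l)=(-1)^ll!(L-l)!$ gives
\[
\frac{(-1)^lf(l)}{l!}=(-1)^\sigma L!\Big(\prod_{b\in B'}b\Big)g_lX^{-l}.
\]
So when $G=G_X$ and $h_0\neq0$, a multiple of $f$ lies in $\QQ[y]$ and satisfies (i) and (ii). Define
\[
H=\frac{\Psi_{B_1\cup B}}{\Psi_{[1,d-R+s-1]}}=\sum_{r\geq0}H_rw^r\in\ZZ[[w]],\qquad V=1+v_1w+\cdots+v_Rw^R .
\]
The number $\Delta^kf(0)/k!$ is the coefficient of $y^{-1}$ in the expansion of $f(y)/\prod_{i=0}^k(y-i)$ at infinity. It therefore vanishes for all $k\in[d-R,d-R+s-1]$ if the coefficients of $y^{-1},\ldots,y^{-s}$ vanish in $f(y)/\prod_{i=0}^{d-R+s-1}(y-i)$. Through order $y^{-s}$, this last function agrees with $\pm y^{R-s}(\tilde hHV)(1/y)$. Since $d-R>\tau X$, it remains to show that $h_0\neq0$ and to solve
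\begin{equation}\label{eq:system}
[w^r]\,\tilde hHV=0\qquad(r\in\mathcal R)
\end{equation}
with $v_j\in C\ZZ$ and $|v_j|\leq X^{j-1}$.

\emph{Step 2: the maps $\M_X$.} We have $H=\exp(-\sum_jp_jw^j/j)$, where
\[
p_j=\sum_{b\in B}b^j-\sum_{L<i\leq d}i^j+O(X^j)=\Theta(X^{j+1}/\log X).
\]
Put $p=p_1$. Then $p\to\infty$, $p\leq X^2$, and $H(z/p)\to e^{-z}$ coefficientwise. Write
\[
\sum_{r\geq0}\eps_rz^r=p^s\tilde h(z/p)H(z/p),\qquad\text{so that}\qquad \eps_r=\sum_i(p^{s-i}h_i)(p^{i-r}H_{r-i}).
\]
By \eqref{eq:exp}, the matrix $\mathbf H=(p^{i-r}H_{r-i})_{r\in\mathcal R,\,0\leq i<s}$ has an invertible limit. Define
\[
\M_XG=\operatorname{diag}(p^{i-s})_{0\leq i<s}\,\mathbf H^{-1}(\eps_r)_{r\in\mathcal R}.
\]
Its $i$th component is $h_i+\sum_{j\geq s}O(p^{i-j})h_j$. Since $\gamma_B(l)\to1$, for fixed $G$ the polynomial $h$ tends to the polynomial $h^*$ given by
\[
\frac{h^*(y)}{\prod_{l\in S}(y-l)}=\sum_{l\in S}\frac{g_l\tau^l}{y-l}=\sum_{j\geq0}y^{-j-1}\big((t\tfrac{d}{dt})^jG\big)(\tau).
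\]
Thus the number of initial zeros in $h^*_0,h^*_1,\ldots$ is the order of vanishing of $G$ at $\tau$. In particular, $\M_X$ is $\tau$-admissible.

Now let $G=G_X$ be as in the statement. Then $h$ converges, $h_s$ has a nonzero limit, and
\begin{equation}\label{eq:small}
\eps_r=O(p^sX^{-14s-2})=o(1)\qquad(r\in\mathcal R).
\end{equation}
Inverting $\mathbf H$ shows that $p^{s-i}h_i$ converges for each $i<s$. Hence $p^s\tilde h(z/p)$ tends to a polynomial $\varphi(z)$ of degree exactly $s$, and $\sum\eps_rz^r\to\varphi(z)e^{-z}$. This limit has $s$ zero coefficients indexed by $\mathcal R$. So $\varphi(0)\neq0$ by \eqref{eq:exp}, and thus $h_0\neq0$.

\emph{Step 3: real solutions.} Put $v_0=1$ and $\mathbf e_j=(\eps_{r-j})_{r\in\mathcal R}$, where $\eps_i=0$ for $i<0$. Then \eqref{eq:system} reads $\sum_{j=0}^Rv_jp^{-j}\mathbf e_j=0$.

For each $i\in[0,R-s]$, the limits of the $\mathbf e_j$ with $i<j\leq\min(i+2s,R)$ span $\RR^s$. If $i+2s\geq R$, this is because the last $s$ of them form a triangular matrix with diagonal $\varphi(0)$. Otherwise, a nonzero vector $(a_r)$ orthogonal to all of them would give $2s$ zero coefficients in $\big(\sum_ra_rz^{R-r}\big)\varphi(z)e^{-z}$, contradicting \eqref{eq:exp}.

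By (F3), this has two consequences. First, \eqref{eq:small} gives a real solution in which $v_j=O(p^{7s+1}X^{-14s-2})=O(1)$ for $4s+1<j\leq6s+1$, and $v_j=0$ for all other $j\geq1$. Second, in any real solution, we may change one $v_i$ with $1\leq i\leq R-s$ by any amount $a$, and compensate by changing later variables by $O(|a|p^{2s})=O(|a|X^{4s})$.

\emph{Step 4: integer solutions.} Starting from this real solution, move $v_{4s+2},\ldots,v_J$ in turn to nearest multiples of $C$, compensating each time. All variables are now $O(X^{4s})$.

Lemma \ref{lem:switch}(b) and $d\equiv R-s\pmod C$ give
\[
H\equiv\frac{\prod_{i=d-R+s}^{d}(1-iw)}{\prod_{l\in S}(1-lw)}\equiv\prod_{i\in[0,R-s]\setminus S}(1-iw)\pmod{C,\,w^{R+1}}.
\]
The last polynomial has degree $R-s-\sigma\geq J$. Let $H^\circ$ be the truncation of $H\sum_{j\leq J}v_jw^j$ to degree at most $R-s-\sigma$, and write $H^\circ/H=\sum v_j^*w^j$. Then $v_j^*=v_j$ for $j\leq J$. Also $H^\circ\equiv H$ modulo $(C,w^{R+1})$, so $v_j^*\in C\ZZ$ for $1\leq j\leq R$. Since $\deg(\tilde hH^\circ)\leq R-s$, the $v_j^*$ solve \eqref{eq:system}, although they may be too large.

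Scale $\tilde h$ to have integer coefficients of size at most $X^{c_2}$, and let $a\neq0$ be its constant term. For $i=J+1,\ldots,R-s$ in turn, move $v_i$ to a nearest element of $v_i^*+Ca^s\ZZ$, compensating each time. The differences $v_j-v_j^*$ solve the homogeneous version of \eqref{eq:system}. This system has integer coefficients and is triangular, with diagonal $a$, in its last $s$ variables. All the earlier differences lie in $Ca^s\ZZ$, so the last $s$ lie in $C\ZZ$. Hence $v_1,\ldots,v_R\in C\ZZ$.

Finally, $v_j=0$ for $1\leq j\leq4s+1$, $v_j=O(X^{4s})$ for $j\leq J$, and $v_j=O(X^{sc_2+4s})$ for $j>J$. In every case $|v_j|\leq X^{j-1}$ for large $X$.
\end{proof}

\section{Matrices with a Repeated Row}

Many rows equal to $(1,1,0,\ldots,0)$ force $P$ to be a square. We use the remaining row to express incidences as vanishing coefficients of that square.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
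Suppose that $J$ has $a$ rows and $b$ columns. For $1\leq i\leq a+b$, put $\alpha_i=i+2(a+b)i^2$. The sum $\alpha_i+\alpha_j$ determines $i+j$ and $i^2+j^2$, and hence determines $\{i,j\}$. Encode point $i$, with coordinates $(u_0,u_1,u_2)$, and line $j$, with coordinates $(v_0,v_1,v_2)$, by
\[
w_i=u_0+u_1x+u_2x^3,\qquad w_{a+j}=v_0x^3+v_1x^2+v_2,\qquad W=\sum_{i=1}^{a+b}x^{7\alpha_i}w_i .
\]
The products $w_iw_j$ with $i\leq j$ occupy disjoint blocks of exponents in $W^2$. For a point and a line, the coefficient of $x^3$ in the product is $u_0v_0+u_1v_1+u_2v_2$, and each other coefficient is a single term $u_kv_{k'}$. For two points, the coefficients that can be nonzero have the form $u_ku'_k$ or $u_ku'_{k'}+u_{k'}u'_k$. The same holds for two lines.

Let $\Sigma_1$ be the set of $3(a+b)$ exponents appearing in the formula for $W$, and let
\[
\Sigma_2=(\Sigma_1+\Sigma_1)\setminus\{7(\alpha_i+\alpha_{a+j})+3: J_{ij}=1\}.
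\]
Put $e=\max\Sigma_1$, $N=e+2$, $D=N+e$ and $n=2D$. The first row of $M$ has its zeros exactly in the columns $\{0\}\cup(N+\Sigma_1)\cup(2N+\Sigma_2)$. It is followed by $D$ rows $(1,1,0,\ldots,0)$.

Suppose that $J$ is an incidence pattern over $K$. Apply a generic $g\in\mathrm{GL}_3(K)$ to the points and its inverse transpose to the lines. Every coordinate, and every expression $u_ku'_{k'}+u_{k'}u'_k$ or its analogue for lines, is a nonzero polynomial in the entries of the matrix applied. To see this, take all rows of that matrix equal to one generic linear form. So we may assume that these quantities are all nonzero. Then $W$ and $W^2$ have exactly the exponents $\Sigma_1$ and $\Sigma_2$.

Let $V=x^NW$ and $P=(c+V)^2$ with $c\in K^\times$. The row of $P$ at $0$ is the first row of $M$. At a root of $c+V$, the derivative $P^{(j)}$, for $2\leq j\leq2D$, has the same value as $(V^2)^{(j)}-2VV^{(j)}$. This polynomial does not depend on $c$, and it is nonzero because $(2D)_j>2(D)_j$. So for all but finitely many $c$, none of these derivatives vanishes at a root of $c+V$. The case $j=2$ shows that the $D$ roots are distinct, and they give the remaining rows of $M$.

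Conversely, suppose that $M=D_P(\Lambda)$ with $P\in K[x]$. Then $P$ has $D$ double roots, so it is a square over $\CC$. These are simple roots of $P'$, whose other roots have total multiplicity $D-1<2(N-1)$. Hence $\lambda_1$ is the only root of $P'$ of multiplicity at least $N-1$, and so $\lambda_1\in K$.

After translating and scaling over $K$, we have $\lambda_1=0$ and $P=Q^2$ with $Q(0)=1$. The binomial series shows that $Q\in K[x]$ and that $Q=1+x^NW$ for some $W$ of degree $e<N$. As $P=1+2x^NW+x^{2N}W^2$, the polynomials $W$ and $W^2$ have exactly the exponents $\Sigma_1$ and $\Sigma_2$. The coefficients of $W$ therefore give points and lines over $K$ with incidence pattern $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complexity}]
A simple matroid of rank three is representable over $K$ exactly when the incidence matrix of its points and its rank-two flats is an incidence pattern over $K$. Deciding such representability is $\exists\RR$-complete for $K=\RR$, by Kim, de Mesmay, and Miltzow \cite{kmm}. For $K=\QQ$, Hilbert's tenth problem over $\QQ$ reduces to it, by Sturmfels's argument with planar von Staudt constructions \cite{sturmfels}. Theorem \ref{thm:universal} gives both hardness statements.

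In the other direction, over $\RR$ we can quantify over the coefficients of $P$ and the real and imaginary parts of $\Lambda$. Over $\QQ$, we first remove $\Lambda$ by quantifier elimination over $\CC$. What remains is the rational solvability of finitely many systems of polynomial equations and inequations in the coefficients of $P$.
\end{proof}

\section{Future Work}

By Theorem \ref{thm:main}, the dope matrices of an algebraic tuple $(0,1,\lambda_3,\ldots,\lambda_m)$ determine each $\lambda_i$ up to conjugacy. Our proof does not show that a single automorphism works for all $i$.

\begin{question}
For $m\geq4$, do the dope matrices of a tuple of $m$ algebraic numbers determine it up to affine maps and simultaneous Galois conjugation?
\end{question}

We have made no attempt to bound the degree in Theorem \ref{thm:main}.

\begin{question}
How does the least $n$ with $\D_n((0,1,\lambda))\neq\D_n^{\gen(3)}$ grow with the degree and height of $\lambda$?
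\end{question}

Finally, the points in Theorem \ref{thm:universal} need not lie in $K$. It would be interesting to know whether Corollary \ref{cor:complexity} still holds when the points, as well as the coefficients, must be real or rational.

\begin{thebibliography}{99}

\bibitem{dope} N. Alon, N. Kravitz, and K. O'Bryant, \emph{Counting dope matrices}, J. Algebra 620 (2023), 502--518.

\bibitem{belyi} G. V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. 14 (1980), 247--256.

\bibitem{bisain} A. Bisain, \emph{Generic classification and asymptotic enumeration of dope matrices}, arXiv preprint, September 2022.

\bibitem{kamke} E. Kamke, \emph{Verallgemeinerungen des Waring-Hilbertschen Satzes}, Math. Ann. 83 (1921), 85--112.

\bibitem{kmm} E. J. Kim, A. de Mesmay, and T. Miltzow, \emph{Representing matroids over the reals is $\exists\RR$-complete}, Discrete Math. Theor. Comput. Sci. 26:2 (2024), no. 10.

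\bibitem{kovactao} V. Kova\v c and T. Tao, \emph{On several irrationality problems for Ahmes series}, arXiv preprint, 2024.

\bibitem{ljr} G. G. Lorentz, K. Jetter, and S. D. Riemenschneider, \emph{Birkhoff Interpolation}, Encyclopedia of Mathematics and its Applications 19, Addison-Wesley, 1983.

\bibitem{mnev} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{nathanson} M. B. Nathanson, \emph{Interactions of zeros of polynomials and multiplicity matrices}, arXiv:2203.02477.

\bibitem{h10} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{prouhet} E. Prouhet, \emph{M\'emoire sur quelques relations entre les puissances des nombres}, C. R. Acad. Sci. Paris 33 (1851), 225.

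\bibitem{sturmfels} B. Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. 17 (1987), 121--124.

\end{thebibliography}

\end{document}
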